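# A Variational Proof of the Ground State Theorem for the Nelson Atom Without Cutoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirokawa, Hiroshima and Spohn proved that a weakly charged particle, bound to a fixed nucleus by a massless scalar field, has a ground state when both cutoffs are removed. We give a short variational proof, valid for every nonzero charge. It rests on one inequality, obtained by removing selected field modes with a gauge transformation.

## 1. Introduction

Nelson [Ne] showed that Schrödinger particles can be coupled to a scalar Bose field without ultraviolet cutoff, provided a divergent constant is subtracted from the energy. Hirokawa, Hiroshima and Spohn [HHS] used this to describe an atom consisting of a particle of charge $\mathsf e$, a static nucleus of charge $\mathsf eZ$, and a massless field. They removed the infrared cutoff as well, and proved that for small $\mathsf e$ the atom has a ground state with finite mean boson number. We give a simpler proof of their theorem.

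Set $\hbar$, the speed of light and the particle mass equal to one. Let $\mathcal F$ be the symmetric Fock space over $\mathfrak h=L^2(\mathbb R^3,d^3k)$, with vacuum $\Omega$, and let $\mathcal H=L^2(\mathbb R^3,d^3x)\otimes\mathcal F$. We refer to the bosons as photons. We write
$$a(f)=\int\overline{f(k)}\,a(k)\,d^3k,\qquad \Phi(f)=a(f)+a^*(f),\qquad \omega(k)=|k|,$$
and $H_{\rm f}=d\Gamma(\omega)$, $N=d\Gamma(1)$. For $S\subset\mathbb R^3$ put $H_{\rm f}(S)=d\Gamma(\omega1_S)$ and $N(S)=d\Gamma(1_S)$. The ball $\{|k|<r\}$ is denoted by $B_r$, and $\langle X\rangle_\psi$ is the quadratic form of $X$ at $\psi$. For objects with three components, norms and inner products include the sum over components.

Let $p=-i\nabla_x$, $\alpha=\mathsf e^2/4\pi$, $V(x)=-\alpha Z/|x|$, and
$$\gamma(k)=\frac{\mathsf e}{(2\pi)^{3/2}\sqrt{2|k|}\,\big(|k|+|k|^2/2\big)},\qquad G_x(k)=k\,\gamma(k)\,e^{-ik\cdot x}.\tag{1.1}$$
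For $0\le\kappa<\Lambda<\infty$ put $A=A_{\kappa\Lambda}=a(1_{B_\Lambda\setminus B_\kappa}G_x)$, so that $A$ includes the factor $\mathsf e$. The Gross transformed cutoff Hamiltonian of [HHS] is
$$H_{\kappa\Lambda}=\tfrac12p^2+V+H_{\rm f}+p\cdot A+A^*\cdot p+\tfrac12\big(A^2+2A^*\cdot A+A^{*2}\big).$$
Its quadratic form is
$$q_{\kappa\Lambda}(\psi)=\big\langle\tfrac12p^2+V+H_{\rm f}\big\rangle_\psi+2\,{\rm Re}\langle p\psi,A\psi\rangle+\|A\psi\|^2+{\rm Re}\langle A^*\psi,A\psi\rangle ,\tag{1.2}$$
defined on $\mathcal Q=D(|p|)\cap D(H_{\rm f}^{1/2})$. We equip $\mathcal Q$ with the norm $\|\psi\|_{\mathcal Q}^2=\langle p^2+H_{\rm f}+1\rangle_\psi$.

**Theorem 1.1** (the limit Hamiltonian). *Let $\mathsf e\in\mathbb R$ and $Z\ge0$. As $\kappa\to0$ and $\Lambda\to\infty$, jointly or in succession, $q_{\kappa\Lambda}$ converges to a form $q$, uniformly on bounded subsets of $\mathcal Q$. There are $c,C>0$ such that*
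$$c\|\psi\|_{\mathcal Q}^2-C\|\psi\|^2\le q(\psi)\le C\|\psi\|_{\mathcal Q}^2 .\tag{1.3}$$
*For fixed $Z$, the same constants serve for all $|\mathsf e|\le1$.*

Thus $q$ is closed and bounded below, and it is the form of a unique self-adjoint operator $H$. This is the operator of [HHS], where it is defined by the same limiting form under a restriction $|\mathsf e|<\mathsf e_{\rm UV}$. Let $E=\inf\sigma(H)$.

**Theorem 1.2** (ground state). *Let $Z>0$ and $\mathsf e\ne0$. Then $E$ is an eigenvalue of $H$, with an eigenvector $\psi_{\rm g}\in D(N^{1/2})$.*

*Remark.* The main theorem of [HHS] (Theorem 1.3 in the arXiv version) is this assertion for $0<|\mathsf e|<\min\{\mathsf e_{\rm IR},\mathsf e_{\rm UV}\}$, with some $\mathsf e_{\rm IR}>0$. For small charges our proof does not need the argument of Section 6.

Earlier results can be sorted by the cutoffs they keep. For $\kappa=0$ and $\Lambda<\infty$, a ground state in this non-Fock representation was found by Arai [Ar] for confining potentials, and by Sasaki [Sa] and Panati [Pa] under a binding condition. The case $\kappa=0$, $\Lambda=\infty$ was first treated in [HHS]. That proof starts from ground states of $H_{\kappa\Lambda}$, bounds their photon number by iterating the pull-through formula, and estimates their overlap with the hydrogen ground state.

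Hiroshima and Matte [HM] removed the restriction on $\mathsf e$, so it is the proof of Theorem 1.2 that is new here, not its statement. They also treat general potentials and prove uniqueness. Their argument uses the Feynman–Kac formula of [MM], a hypercontractive bound for massive bosons and a confined particle, exponential localization, a pull-through formula, and a chain of compactness arguments. Falconi, Hinrichs and Valentín Martín [FHV] recently constructed the model by a wave function renormalization, and carried the ground state over from a dressed Hamiltonian.

Our strategy is to show directly that a suitable minimizing sequence has a nonzero weak limit. The vector potential $A+A^*$ is a gradient, so any part of it can be gauged away. Doing this for the modes in $B_r$ gives
$$H\ \ge\ E_r+\tfrac12H_{\rm f}(B_r)-\frac{\mathsf e^2r^2}{16\pi^2},\tag{1.4}$$
where $E_r\ge E$ is the infimum of the energy over states with no photons in $B_r$. A photon of momentum about $r$ costs energy of order $r$, whereas the error in (1.4) is of order $r^2$. This settles the infrared problem. We need no ground states of approximating Hamiltonians, no pull-through formula, no resolvent or decay estimates, and no functional integrals. Besides basic Fock space calculus and the theory of closed forms, we use only Rellich's theorem and elementary facts about the hydrogen atom.

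Several ingredients are borrowed.

- Lemma 2.2 is a version of Nelson's estimate [Ne]. Large charges are handled in Theorem 1.1 by moving part of the interaction into the comparison form, as in [HM].
- Proposition 3.2 is the binding argument of Griesemer, Lieb and Loss [GLL].
- Operator-valued gauge transformations are used for soft photons in [BFS2, GLL], together with the pull-through formula. Ours undoes the Gross transformation on selected modes. Trial states obtained by tracing out part of the field appear in [LL].
- The closest relative of Section 5 that we know is the work of Csirik, Laestadius, Penz and Tellgren [CLPT] on density functionals for the Pauli–Fierz model with ultraviolet cutoff. They remove soft photons at a controlled energy cost. They also show that, in their mixed-state optimizers, the photons in $B_r$ have energy $O(r^2)$ and number $O(r)$.
- The step functions in Section 6 are a classical device [Fr, BFS1], and the compact projection in Section 7 is in the spirit of [Ge].

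Section 2 constructs $H$, and Section 3 localizes the particle. The gauge inequality is proved in Section 4 and applied in Sections 5 and 6. Section 7 completes the proof, and Section 8 comments on its scope.

## 2. Construction of the limit Hamiltonian

Let $\mathcal D$ be the span of the vectors $u(x)\,a^*(f_1)\cdots a^*(f_n)\Omega$, with $u\in C_c^1(\mathbb R^3)$ and compactly supported $f_i\in\mathfrak h$. It is dense in $\mathcal Q$ and in $\mathcal Q\cap D(N^{1/2})$, for their natural norms. For $f$ supported in $S$ we have the standard relations
$$\|a(f)\xi\|^2\le\|\omega^{-1/2}f\|^2\langle H_{\rm f}(S)\rangle_\xi,\qquad\|a^*(f)\xi\|^2=\|a(f)\xi\|^2+\|f\|^2\|\xi\|^2 .\tag{2.1}$$
The first one implies
$$\Phi(f)\ge-\tfrac12H_{\rm f}(S)-2\|\omega^{-1/2}f\|^2.\tag{2.2}$$

In this section $C$ denotes constants that depend only on $Z$ and on an upper bound for $|\mathsf e|$. From (1.1),
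$$|G_x(k)|^2=\frac{\mathsf e^2}{16\pi^3\,|k|\,(1+|k|/2)^2}.\tag{2.3}$$
Hence $\|\omega^{-1/2}G_x\|\le C$, and for $\Lambda\ge1$ and $s\in\{\frac14,\frac12\}$,
$$\|1_{B_\Lambda}G_x\|^2\le C\log(2+\Lambda),\qquad\|1_{B_\Lambda^c}\,\omega^{-s}G_x\|^2\le C\Lambda^{-2s}.\tag{2.4}$$
Abbreviate $q_\Lambda=q_{0\Lambda}$ and $A_\Lambda=A_{0\Lambda}$, and put
$$D_\Lambda=p+A_\Lambda+A_\Lambda^*,\qquad h_x(k)=\tfrac12\,k\cdot G_x(k).$$
By (2.1) and (2.4),
$$\|(D_\Lambda-p)\psi\|^2\le C\log(2+\Lambda)\,\langle H_{\rm f}+1\rangle_\psi .\tag{2.5}$$

**Lemma 2.1.** *Let $G=1_{B_\Lambda}G_x$ and $h=1_{B_\Lambda}h_x$. For $\psi\in\mathcal Q$,*
$$q_\Lambda(\psi)=\tfrac12\|D_\Lambda\psi\|^2+\big\langle V+H_{\rm f}+\Phi(h)-\tfrac12\|G\|^2\big\rangle_\psi .\tag{2.6}$$

*Proof.* By continuity we may take $\psi\in\mathcal D$. Since $\sum_j[p_j,A_{\Lambda,j}]=2a(h)$, we have
$${\rm Re}\langle p\psi,A_\Lambda^*\psi\rangle={\rm Re}\langle p\psi,A_\Lambda\psi\rangle-\langle\Phi(h)\rangle_\psi .$$
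Expand $\|D_\Lambda\psi\|^2$, insert this identity and the second relation in (2.1), and compare with (1.2). ∎

**Lemma 2.2.** *If $f\in\mathfrak h$ vanishes on $B_1$, then for $\xi\in D(H_{\rm f}^{1/2})$,*
$$|\langle a^*(f)\xi,a(f)\xi\rangle|\le\|\omega^{-1/4}f\|^2\,\langle H_{\rm f}+1\rangle_\xi .$$

*Proof.* We may assume that $\xi$ has finitely many photons. Let $S=B_1^c$ and $Y=(N(S)+1)^{1/2}$. Then $Y^2\le H_{\rm f}+1$, and $\int_S\|Y^{-1}a(l)\zeta\|^2d^3l\le\|\zeta\|^2$ for all $\zeta$. The Cauchy–Schwarz inequality, the bound $\sqrt{|k||l|}\le(|k|+|l|)/2$, and symmetry in $k,l$ give
$$\|Y^{-1}a(f)^2\xi\|^2\le\|\omega^{-1/4}f\|^4\int_S\!\int_S|k|\,\|Y^{-1}a(l)a(k)\xi\|^2\,d^3l\,d^3k\le\|\omega^{-1/4}f\|^4\langle H_{\rm f}\rangle_\xi .$$
Now pair $Y^{-1}a(f)^2\xi$ with $Y\xi$. ∎

*Proof of Theorem 1.1.* Let $1\le\Lambda<\Lambda'$ and $T=A_{\Lambda'}-A_\Lambda$. Since $T$ commutes with $A_\Lambda$, (1.2) gives
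$$q_{\Lambda'}(\psi)-q_\Lambda(\psi)=2\,{\rm Re}\langle D_\Lambda\psi,T\psi\rangle+\|T\psi\|^2+{\rm Re}\langle T^*\psi,T\psi\rangle .$$
By (2.1), (2.4) and Lemma 2.2, applied at each $x$,
$$|q_{\Lambda'}(\psi)-q_\Lambda(\psi)|\le C\Lambda^{-1/2}\,t_\Lambda(\psi),\qquad t_\Lambda(\psi):=\|D_\Lambda\psi\|^2+\langle H_{\rm f}+1\rangle_\psi .\tag{2.7}$$
By (2.5), $t_\Lambda(\psi)\le C\log(2+\Lambda)\|\psi\|_{\mathcal Q}^2$. So $q_\Lambda$ converges to a bounded form $q$ on $\mathcal Q$, and
$$|q(\psi)-q_\Lambda(\psi)|\le C\Lambda^{-1/2}\log(2+\Lambda)\,\|\psi\|^2_{\mathcal Q}.\tag{2.8}$$
The same estimates hold for $q_{\kappa\Lambda}$, uniformly in $\kappa<1$. For fixed $\Lambda$, (2.1) shows that $q_{\kappa\Lambda}\to q_\Lambda$ uniformly on bounded sets as $\kappa\to0$. This proves the asserted convergence.

For the lower bound, fix $\Lambda$ so large that $C\Lambda^{-1/2}\le\frac14$ in (2.7). Then (2.6), (2.2) and (2.7) yield
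$$q(\psi)\ge\tfrac14t_\Lambda(\psi)+\langle V\rangle_\psi-C\|\psi\|^2 .$$
By (2.5), $t_\Lambda(\psi)$ dominates a positive multiple of $\|\psi\|_{\mathcal Q}^2$. Finally, $|V|\le\varepsilon p^2+C_\varepsilon$ for every $\varepsilon>0$. ∎

## 3. Binding energy and localization of the particle

From now on $Z>0$ and $\mathsf e\ne0$. Let $q^0(\psi)=q(\psi)-\langle V\rangle_\psi$ be the form with $Z=0$, and let $E^0$ be its infimum over unit vectors. Put
$$\delta=-\inf\sigma\big(\tfrac12p^2+V\big)=\tfrac12(\alpha Z)^2>0 .$$
The trial states $u\otimes\Omega$ show that $E\le-\delta<0$.

**Lemma 3.1.** *Let $f\in C_c^\infty(\mathbb R^3)$ be real with $\|f\|=1$, and let $f_y(x)=f(x-y)$. For $\psi\in\mathcal Q$,*
$$\int q(f_y\psi)\,d^3y=q(\psi)+\tfrac12\|\nabla f\|^2\|\psi\|^2 .\tag{3.1}$$
*The same holds for $q^0$.*

*Proof.* We have $D_\Lambda f_y\psi=f_yD_\Lambda\psi-i(\nabla f_y)\psi$ and $\int f\nabla f=0$. The other operators in (2.6) commute with $f_y$. This gives (3.1) for $q_\Lambda$. Since $\int\|f_y\psi\|_{\mathcal Q}^2\,d^3y<\infty$, (2.8) allows us to let $\Lambda\to\infty$. ∎

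**Proposition 3.2** (binding). $E\le E^0-\delta$.

*Proof.* The unitary $(\tau_y\eta)(x)=\Gamma(e^{ik\cdot y})\eta(x+y)$ commutes with $p$, $H_{\rm f}$, $A_\Lambda$ and $A_\Lambda^*$, so it preserves $q^0$. Hence, for $\eta\in\mathcal Q$,
$$q^0(\eta)+\langle V(\cdot-y)\rangle_\eta=q(\tau_y\eta)\ge E\|\eta\|^2 .$$
Take $\eta=f_y\psi$ with $\|\psi\|=1$ and integrate over $y$. By Lemma 3.1,
$$q^0(\psi)+\big\langle\tfrac12p^2+V\big\rangle_f\ge E .$$
Now take the infimum over $\psi$ and $f$. ∎

**Proposition 3.3** (localization). *There is a constant $C$ such that, for all unit vectors $\psi\in\mathcal Q$ and all $L\ge2\alpha Z/\delta$,*
$$\tfrac\delta2\,\|1_{\{|x|\ge3L\}}\psi\|^2\le q(\psi)-E+CL^{-2}.\tag{3.2}$$

*Proof.* In Lemma 3.1 choose $f$ supported in $\{|x|\le L\}$, with $\frac12\|\nabla f\|^2=CL^{-2}$. For every $y$ we have $q(f_y\psi)\ge E\|f_y\psi\|^2$. If $|y|\ge2L$, then $V\ge-\delta/2$ on the support of $f_y$, and Proposition 3.2 gives
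$$q(f_y\psi)\ge(E^0-\delta/2)\|f_y\psi\|^2\ge(E+\delta/2)\|f_y\psi\|^2 .$$
Integrate over $y$, and use that $\int_{|y|\ge2L}f_y(x)^2\,d^3y=1$ when $|x|\ge3L$. ∎

## 4. Gauging away field modes

Let $(Jf)(k)=\overline{f(-k)}$. Call an orthogonal projection $R$ on $\mathfrak h$ *admissible* if it commutes with $J$ and $R=R1_{B_r}$ for some $r<\infty$. Put $P=1-R$. We write $RG_x$ for $R1_{B_r}G_x$, and likewise for other functions that are only locally square integrable. The operator $\omega-P\omega P=R\omega+\omega R-R\omega R$ is bounded.

The infimum of the energy over states without photons in the modes $R\mathfrak h$ is
$$E_R=\inf\{q(\psi):\ \psi\in\mathcal Q,\ \|\psi\|=1,\ d\Gamma(R)\psi=0\}\ \ge\ E .$$

**Proposition 4.1** (gauge inequality). *Let $R$ be admissible, and let*
$$W_R=d\Gamma(\omega-P\omega P)+\Phi(Rh_x)-\tfrac12\|RG_x\|^2 .$$
*Then, for all $\psi\in\mathcal Q\cap D(N^{1/2})$,*
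$$q(\psi)\ge E_R\|\psi\|^2+\langle W_R\rangle_\psi .\tag{4.1}$$

*Proof.* Both sides are continuous on $\mathcal Q\cap D(N^{1/2})$, so we may take $\psi\in\mathcal D$. Identify $\mathcal F$ with $\mathcal F(P\mathfrak h)\otimes\mathcal F(R\mathfrak h)$. Splitting each test function as $Pf+Rf$, we can write $\psi$ as a finite sum $\sum_iu_i(x)\,\xi_i\otimes\zeta_i$. Here $u_i\in C_c^1$, and $\xi_i,\zeta_i$ are obtained from the vacuum by finitely many creation operators with compactly supported test functions.

*Step 1: the gauge transformation.* Define
$$g_x(k)=i\gamma(k)\big(e^{-ik\cdot x}-1\big),\qquad U(x)=e^{i\Phi(Rg_x)} .$$
The unitary $U(x)$ acts only on $\mathcal F(R\mathfrak h)$. We have $|g_x|\le|x||G_x|$, and $x\mapsto Rg_x\in\mathfrak h$ is $C^1$ with gradient $RG_x$.

All the vectors $Rg_x$ satisfy $Jf=-f$. Their mutual inner products are therefore real, and the Weyl relations give
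$$U(x+y)=U(x)\,e^{i\Phi(Rg_{x+y}-Rg_x)} .$$
Moreover, $\|(e^{i\Phi(f)}-1-i\Phi(f))\zeta_i\|\le\frac12\|\Phi(f)^2\zeta_i\|=O(\|f\|^2)$. Hence $U(x)\zeta_i$ is $C^1$ in $x$, with gradient $iU(x)\Phi(RG_x)\zeta_i$. Consequently
$$pU\psi=U\big(p+\Phi(RG_x)\big)\psi .\tag{4.2}$$

*Step 2: the remaining modes.* Let $\Lambda>r$, $G=1_{B_\Lambda}G_x$ and $h=1_{B_\Lambda}h_x$. Consider the form
$$s(\eta)=\tfrac12\|(p+\Phi(PG))\eta\|^2+\big\langle V+d\Gamma(P\omega P)+\Phi(Ph)-\tfrac12\|PG\|^2\big\rangle_\eta .$$
The operators in $s$ act trivially on $\mathcal F(R\mathfrak h)$, and all of them except $p$ commute with $U$. By (4.2), $(p+\Phi(PG))U\psi=UD_\Lambda\psi$. Comparison with (2.6) now gives
$$q_\Lambda(\psi)=s(U\psi)+\langle W_R\rangle_\psi .\tag{4.3}$$

*Step 3: trial states.* Expand $U\psi=\sum_j\eta_j\otimes\varphi_j$ in an orthonormal basis $(\varphi_j)$ of $\mathcal F(R\mathfrak h)$, and put $\psi_j=\eta_j\otimes\Omega$. Explicitly,
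$$\eta_j(x)=\sum_iu_i(x)\,\langle\varphi_j,U(x)\zeta_i\rangle\,\xi_i .$$
Thus $\psi_j\in\mathcal D$, $d\Gamma(R)\psi_j=0$, and $\sum_j\|\psi_j\|^2=\|\psi\|^2$. Since $s$ does not act on the last factor, $s(U\psi)=\sum_js(\psi_j)$.

Next, $D_\Lambda\psi_j$ is the orthogonal sum of $(p+\Phi(PG))\psi_j$ and $a^*(RG)\psi_j$. The squared norm of the second vector is $\langle\|RG\|^2\rangle_{\psi_j}$, so its contribution to (2.6) cancels against $-\frac12\|RG\|^2$. Also, $\Phi(Rh)$ and $d\Gamma(\omega-P\omega P)$ have expectation zero in $\psi_j$. Hence $q_\Lambda(\psi_j)=s(\psi_j)$, and (4.3) becomes
$$q_\Lambda(\psi)=\sum_jq_\Lambda(\psi_j)+\langle W_R\rangle_\psi .$$

The vectors $\psi_j$ do not depend on $\Lambda$, and
$$\sum_j\|\psi_j\|_{\mathcal Q}^2=\|pU\psi\|^2+\langle d\Gamma(P\omega P)+1\rangle_\psi<\infty .$$
By (2.8) the identity therefore persists with $q$ in place of $q_\Lambda$. Since $q(\psi_j)\ge E_R\|\psi_j\|^2$, (4.1) follows. ∎

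## 5. Bound on the soft photons

Write $E_r$ for $E_R$ with $R=1_{B_r}$, and put $b=\mathsf e^2/16\pi^2$. We first prove (1.4).

**Lemma 5.1.** *For $r>0$ and $\psi\in\mathcal Q$,*
$$q(\psi)\ge(E_r-br^2)\|\psi\|^2+\tfrac12\langle H_{\rm f}(B_r)\rangle_\psi .\tag{5.1}$$
*In particular, $E\le E_r\le E+br^2$.*

*Proof.* For $R=1_{B_r}$ we have $d\Gamma(\omega-P\omega P)=H_{\rm f}(B_r)$. By (2.2) and $|h_x|=\frac12|k||G_x|$,
$$W_R\ge\tfrac12H_{\rm f}(B_r)-\tfrac12\int_{B_r}(1+|k|)\,|G_x(k)|^2\,d^3k .$$
By (2.3) the integrand is at most $\mathsf e^2/(16\pi^3|k|)$, so the subtracted term is at most $br^2$. Proposition 4.1 gives (5.1) on $\mathcal D$, and it extends to $\mathcal Q$ by continuity. ∎

By Lemma 5.1 we can choose unit vectors $\psi_n\in\mathcal Q$ with
$$N(B_{1/n})\psi_n=0,\qquad q(\psi_n)\le E+2b/n^2 .\tag{5.2}$$
This is our minimizing sequence. By (1.3) and $E<0$, we have $\|\psi_n\|_{\mathcal Q}^2\le M$ with $M$ independent of $n$. For fixed $Z$, the same $M$ serves for all $|\mathsf e|\le1$.

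**Proposition 5.2** (photon number). *For all $n$ and all $r>0$,*
$$\langle N(B_r)\rangle_{\psi_n}\le\mathsf e^2r,\qquad\langle N(B_r^c)\rangle_{\psi_n}\le M/r,\qquad\langle N\rangle_{\psi_n}\le|\mathsf e|(1+M).\tag{5.3}$$

*Proof.* For $r\ge1/n$, (5.1), (5.2) and $E_r\ge E$ give
$$\langle H_{\rm f}(B_r)\rangle_{\psi_n}\le2\big(2b/n^2+br^2\big)\le6br^2 .$$
For $r<1/n$ the left side vanishes, so the bound $6br^2$ holds for every $r$. Decomposing $B_r$ into dyadic shells, we obtain
$$\langle N(B_r)\rangle_{\psi_n}\le\sum_{j\ge0}\frac{2^{j+1}}r\,\langle H_{\rm f}(B_{2^{-j}r})\rangle_{\psi_n}\le24\,br\le\mathsf e^2r .$$
The second bound in (5.3) follows from $N(B_r^c)\le H_{\rm f}/r$. The third is the sum of the first two at $r=1/|\mathsf e|$. ∎

## 6. Overlap with finitely many modes

**Lemma 6.1.** *There is an orthogonal projection $\Pi$ of finite rank on $\mathfrak h$ such that*
$$\limsup_{n\to\infty}\,\langle d\Gamma(1-\Pi)\rangle_{\psi_n}\le\tfrac14 .$$

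For small $|\mathsf e|$, which is the setting of [HHS], the last bound in (5.3) shows that $\Pi=0$ will do. The following proof is needed only for larger charges.

*Proof.* By (5.3) there is a shell $S=B_r\setminus B_\sigma$, with $0<\sigma<r$, such that $\langle N(S^c)\rangle_{\psi_n}\le\frac18$ for all $n$. Cut $S$ into cells by the cubes of the lattice $\ell\mathbb Z^3$. Let $\Pi_\ell$ project onto the span of the indicator functions of these cells, and put $R=1_S-\Pi_\ell$.

Up to null sets, the family of cells is invariant under $k\mapsto-k$, so $R$ is admissible. Moreover, $R\to0$ strongly as $\ell\to0$, as one checks on continuous functions. Since $1-\Pi_\ell=1_{S^c}+R$, it suffices to find $\ell$ with $\limsup_n\langle d\Gamma(R)\rangle_{\psi_n}\le\frac18$.

Let $\bar\omega$ equal the infimum of $\omega$ on each cell, and equal $\omega$ outside $S$. Then $\bar\omega$ commutes with $R$, $\bar\omega\ge\sigma$ on $S$, and $0\le\omega-\bar\omega\le2\ell$. Therefore
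$$\omega-P\omega P=\bar\omega R+(\omega-\bar\omega)-P(\omega-\bar\omega)P\ \ge\ \sigma R-2\ell .$$
As in (2.2), $\Phi(Rh_x)\ge-\frac\sigma2d\Gamma(R)-\frac2\sigma\|Rh_x\|^2$. Proposition 4.1 and $E_R\ge E$ now give
$$\tfrac\sigma2\,\langle d\Gamma(R)\rangle_{\psi_n}\le q(\psi_n)-E+2\ell\,\langle N\rangle_{\psi_n}+\langle w_\ell\rangle_{\psi_n},$$
where $w_\ell(x)=\frac12\|RG_x\|^2+\frac2\sigma\|Rh_x\|^2$.

The functions $w_\ell$ are bounded uniformly in $x$ and $\ell$. As $\ell\to0$ they tend to zero uniformly on bounded sets of $x$. Indeed, $x\mapsto1_SG_x$ and $x\mapsto1_Sh_x$ are norm continuous, and the strong convergence $R\to0$ is uniform on compact subsets of $\mathfrak h$. By (3.2), (5.2) and (5.3), for all large $L$,
$$\tfrac\sigma2\limsup_{n\to\infty}\,\langle d\Gamma(R)\rangle_{\psi_n}\le2\ell\,|\mathsf e|(1+M)+\sup_{|x|\le3L}w_\ell(x)+C'L^{-2},$$
with $C'$ independent of $\ell$ and $L$. Choose first $L$ large and then $\ell$ small. ∎

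## 7. Proof of Theorem 1.2

Take $\Pi$ from Lemma 6.1. By (3.2) and (5.3) we can choose $L$ and $m$ such that
$$\limsup_{n\to\infty}\|1_{\{|x|\ge3L\}}\psi_n\|^2\le\tfrac14,\qquad\sup_n\,\langle N\rangle_{\psi_n}\le\tfrac m4 .$$
Consider the orthogonal projection
$$K=1_{\{|x|<3L\}}\otimes\Gamma(\Pi)\,1_{\{N\le m\}} .$$
Its three factors commute, and $\Gamma(\Pi)$ projects onto the kernel of the integer-valued operator $d\Gamma(1-\Pi)$. Hence
$$1-K\le1_{\{|x|\ge3L\}}+d\Gamma(1-\Pi)+N/m ,$$
and so $\liminf_n\|K\psi_n\|^2\ge\frac14$.

The sequence $(\psi_n)$ is bounded in $\mathcal Q$, so a subsequence converges weakly in $\mathcal Q$ to some $\psi_{\rm g}$. The projection $\Gamma(\Pi)1_{\{N\le m\}}$ has finite rank. By Rellich's theorem, $K$ is therefore compact as a map from $\mathcal Q$ to $\mathcal H$. It follows that $\|K\psi_{\rm g}\|^2\ge\frac14$, and in particular $\psi_{\rm g}\ne0$.

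By weak lower semicontinuity and (5.2),
$$\|(H-E)^{1/2}\psi_{\rm g}\|^2\le\lim_{n\to\infty}\big(q(\psi_n)-E\big)=0 .$$
Thus $\psi_{\rm g}\in D(H)$ and $H\psi_{\rm g}=E\psi_{\rm g}$. Finally, $\|N^{1/2}\psi_n\|$ is bounded by (5.3), so the weak limit $\psi_{\rm g}$ belongs to $D(N^{1/2})$. ∎

## 8. Outlook

The proof uses three properties of $V$: it is infinitesimally form bounded relative to $p^2$, it vanishes at infinity, and $\frac12p^2+V$ has negative spectrum. The photon number bound does not rely on localization of the particle. For this reason the large Bohr radius at small $\mathsf e$, which forces the logarithmic moment estimates in [HHS], causes no difficulty.

The method does not address uniqueness of the ground state, for which we refer to [HM]. It also depends on the vector potential being a gradient, so Proposition 4.1 does not carry over unchanged to the transverse Maxwell field.
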